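\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\M}{\overline{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Plurigenera of moduli spaces of pointed rational curves}
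\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Hilbert function of the log canonical ring of $\M_{0,n}$ in closed form, together with the character of the symmetric group in every degree. The part of degree two has a basis indexed by the labelled trees on $n-1$ vertices. Passing to Hassett spaces, we obtain the dimension of $H^0(\M_{0,n},cK+l\delta)$ for all $0\leq l\leq c$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper is concerned with the problem of counting pluricanonical forms with logarithmic poles on the moduli space $\M_{0,n}$ of stable $n$-pointed curves of genus zero. Let $K$ be the canonical class, $\delta$ the boundary, $\kappa=K+\delta$, and $\psi_1,\ldots,\psi_n$ the cotangent classes. The numbers $h^0(m\kappa)$ are the logarithmic plurigenera of $M_{0,n}$. They form the Hilbert function of the homogeneous coordinate ring of $\M_{0,n}$ in its log canonical embedding \cite{KT09}.

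\medskip

The answer is expressed by the two power series
\begin{equation}\label{eq:AB}
A_m(u)=\sum_{i\geq0}\binom{-m}{i}\frac{u^i}{(i+1)!},\qquad
B_b(u)=\sum_{i\geq0}\binom{b}{i}\frac{u^i}{i!}.
\end{equation}
We prove (see theorem \ref{thm:hilbert}):

\medskip\noindent
{\bf Theorem.} {\it For $n\geq3$, $m\geq1$ and $b_1,\ldots,b_n\geq0$
\[
h^0\Big(\M_{0,n},\,m\kappa+\sum_ib_i\psi_i\Big)
\;=\;(n-3)!\;[u^{n-3}]\;\frac{e^u\,B_{b_1}(u)\cdots B_{b_n}(u)}{A_m(u)^{n-2}}.
\]}

In theorem \ref{thm:equivariant} we compute the character of $S_n$ on $H^0(m\kappa)$ for all $m$ and $n$. For $m=2$ the formula above gives Cayley's number $(n-1)^{n-3}$. Theorem \ref{thm:trees} accounts for this. In it we place the last marked point at infinity and denote the others by $x_1,\ldots,x_{n-1}$.

\medskip\noindent
{\bf Theorem.} {\it The functions $\prod_{\{i,j\}\in T}(x_i-x_j)^{-2}$, for $T$ a tree with vertex set $\{1,\ldots,n-1\}$, form a basis of $H^0(\M_{0,n},2\kappa)$. In particular, the permutation representation of $S_{n-1}$ on labelled trees extends to $S_n$.}

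\medskip

The models of $\M_{0,n}$ defined by the divisors $K+\sum_ia_i\psi_i$ are the moduli spaces $\M_{0,a}$ of weighted pointed curves \cite{Ha03}, \cite{Mo13}. Theorem \ref{thm:hassett} gives their Hilbert functions for arbitrary weights. Together with proposition \ref{prop:git} it covers all log canonical divisors:

\medskip\noindent
{\bf Theorem.} {\it Let $n\geq4$, $c\geq1$, $0\leq l\leq c$ and $m=2c-l$. If $nl>2m$, then
\[
h^0(\M_{0,n},cK+l\delta)=\sum_{\{J_1,\ldots,J_r\}}(r-3)!\;[u^{r-3}]\;
\frac{e^u}{A_m(u)^{r-2}}\prod_{\nu=1}^rB_{J_\nu}(u).
\]
The sum is over the partitions of $\{1,\ldots,n\}$ into blocks $J$ with $l|J|\leq m$, and
\[
B_J(u)=(-1)^{|J|-1}\sum_{i\geq0}\binom{(|J|-2)(m-l|J|)/2}{i+|J|-1}\frac{u^i}{i!}.
\]
If $nl\leq2m$, the space of sections is the space of $\SL(2)$-invariants of $n$ points of $\PP^1$ of degree $(n-1)l-2c$ in each point.}

\medskip

The proofs treat all $n$ simultaneously and proceed as follows:

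\noindent
\ -- Sections are identified with rational functions on affine space whose poles along the diagonals are bounded (proposition \ref{prop:series}). Their graded characters are collected in a series $Z(q)$.

\noindent
\ -- Where the points fall into several clusters, the module of these functions is a tensor product. A complex built on the lattice of set partitions then shows that $Z(q)$ is the product of a polynomial and an exponential $\exp(u/(1-q))$, with $u$ independent of $q$ (proposition \ref{prop:factor} and its corollaries).

\noindent
\ -- The polynomial is computed once at $q=0$ and once at $q=\infty$, the latter by a vanishing theorem. Comparing the results determines $u$ and $Z$.

\noindent
\ -- For Hassett spaces we lower the weights across one wall at a time (proposition \ref{prop:walls}).

\medskip

Several parts of the answer were known. Keel and Tevelev \cite{KT09} proved that $\kappa$ is very ample, that its ring of sections is Koszul, and that $h^0(\kappa)=(n-2)!$. Up to sign, $H^0(\kappa)$ is the representation of $S_n$ studied in \cite{GK95}, \cite{RW96}. The leading coefficient of the Hilbert polynomial is a Weil-Petersson volume, computed by Zograf \cite{Zo93} and expressed through a Bessel function by Kaufmann, Manin and Zagier \cite{KMZ96}. Products of cotangent lines, which correspond to $m=0$, were treated by Pandharipande \cite{Pa97} and Lee \cite{Le97}. The log canonical models were identified in \cite{FS11}, \cite{AS12}, \cite{Mo13}.

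The dimensions $h^0(m\kappa)$ also occur, in every genus, as numbers of states in three-dimensional gravity \cite{Ma15}. In that context Eberhardt \cite{Eb24} found a topological recursion for the Riemann-Roch integrals of the bundles $m\kappa+\sum_ib_i\psi_i$, which in genus zero are the Euler characteristics. Larson, Li, Payne and Proudfoot \cite{LLPP24} express the Euler characteristic of any line bundle on $\M_{0,n}$ as a sum over certain families of subsets of $\{1,\ldots,n\}$. Either method computes the Hilbert polynomial for a given $n$. To our knowledge the closed formulae above, the characters for $m\geq2$ and the basis of trees are new.

The principle in the second step is due to Kontsevich and Soibelman, who call such series admissible \cite{KS11}; see also Okounkov's treatment of factorisable sheaves \cite[Section 5.3]{Ok17}. Series of the same shape describe Givental's permutation-equivariant quantum K-theory of a point \cite{Gi17}. We prove the version that we need. The last step is a K-theoretic form of the wall-crossing for $\psi$-classes in \cite{AG08}, \cite{BM09}.

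\medskip

We do not compute the characters on the Hassett spaces, and we do not know a combinatorial basis of $H^0(m\kappa)$ for $m\geq3$.

\bigskip

{\it Outline of the paper.}
Section \ref{sec:functions} translates sections of line bundles into rational functions and describes their graded characters at $0$ and $\infty$. Section \ref{sec:factor} contains the factorisation argument. In section \ref{sec:ring} we deduce the Hilbert function and the characters of the log canonical ring and construct the basis in degree two. Hassett spaces and the remaining log canonical divisors are treated in section \ref{sec:hassett}.

\bigskip

{\it Notations and conventions.}
All varieties are over $\CC$. We write $[n]=\{1,\ldots,n\}$, and $c_I=\sum_{i\in I}c_i$ for exponents $(c_i)$; the same notation $a_I$ is used for weights. The coefficient of $u^k$ in a series $f$ is $[u^k]f$. Binomial coefficients are polynomials in their upper argument. For a graded representation $V$ we put $\tr_q(g|V)=\sum_e\tr(g|V_e)q^e$.

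\section{Sections of line bundles as functions with poles along diagonals}
\label{sec:functions}

\subsection{Tautological line bundles and their cohomology}

Let $n\geq3$. The components of $\delta$ are the divisors $D_I=D_{[n]\setminus I}$ for $2\leq|I|\leq n-2$, and they have simple normal crossings. The cotangent line bundles $\LL_i$, with classes $\psi_i$, are globally generated \cite{Ka93}. The class $\kappa$ is ample, and
\begin{equation}\label{eq:kappa}
K=\sum_i\psi_i-2\delta,\qquad
(n-1)\kappa=\sum_{D_I}(|I|-1)(n-|I|-1)D_I,
\end{equation}
see \cite{KM13}, \cite{FS11}.

\begin{defi}
For $m\in\Z$ and $c\in\Z^n$ let
\[
\cL(m,c)=\LL_1^{c_1}\otimes\cdots\otimes\LL_n^{c_n}\otimes\cO(-m\delta).
\]
Its class is $m\kappa+\sum_i(c_i-m)\psi_i$, and the permutations that preserve $c$ act on it. We put $\cK_n=\cL(1,(1,\ldots,1))$ and $W^m_n=H^0(\M_{0,n},\cK_n^m)$.
\end{defi}

\begin{rem}\label{rem:K}
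(1) The linearisations of $\cK_n$ and of the log canonical bundle $\omega(\delta)$ differ by the sign character. Indeed, for $n\geq4$ the transposition $(12)$ fixes $D_{\{1,2\}}$ pointwise. Along this divisor it acts trivially on $\omega(\delta)$ and on $\bigotimes_i\LL_i$, and by $-1$ on $\cO(-\delta)$. For $n=3$ it acts trivially on $\LL_1\otimes\LL_2$ and by $-1$ on $\LL_3$. So $W_n^m$ is the space of logarithmic $m$-canonical forms twisted by the $m$-th power of the sign.\\
(2) For the forgetful morphism $\pi\colon\M_{0,n+1}\to\M_{0,n}$ we have canonically $\LL_i=\pi^*\LL_i(D_{\{i,n+1\}})$ and $\delta=\pi^*\delta+\sum_iD_{\{i,n+1\}}$. Hence there is an $S_n$-equivariant isomorphism
\[
\pi^*\cK_n^m\cong\cL(m,(m,\ldots,m,0)).
\]
As $\pi$ is a family of curves of genus zero, $R\pi_*\cO=\cO$.
\end{rem}

\begin{lemma}\label{le:vanishing}
If $m\geq1$ and $c_i\geq m$ for all $i$, then $H^k(\M_{0,n},\cL(m,c))=0$ for $k>0$.
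\end{lemma}
\begin{proof}
By (\ref{eq:kappa}), for small rational $\varepsilon>0$ the class $\delta-\varepsilon\kappa$ is represented by a combination $\Delta$ of boundary divisors with coefficients in $(0,1)$. The class of $\cL(m,c)$ minus $K+\Delta$ is $(m-1+\varepsilon)\kappa+\sum_i(c_i-m)\psi_i$, which is ample. The Kawamata-Viehweg vanishing theorem applies.
\end{proof}

\subsection{The modules $F_S$ and their characters}

Let $S$ be a nonempty finite set and let $x_i$, $i\in S$, be the coordinates of $\A^S$. For $I\subseteq S$ with $|I|\geq2$ let $\ord_I$ be the order of vanishing along the diagonal on which the $x_i$, $i\in I$, coincide. It is the valuation given by the order in $t$ after the substitution $x_i=y+ty_i$ for $i\in I$.

\begin{lemma}\label{le:order}
Let $\sigma$ be a section of $\bigotimes_i\LL_i^{c_i}$ over $M_{0,n}$. Write its value at $(\PP^1,x_1,\ldots,x_n)$ as $\varphi(x)$ times the generator obtained from $dx$ at the finite marked points, and from $d(1/x)$ at a marked point that is kept at $\infty$. If $2\leq|I|\leq n-2$ and the points indexed by $I$ are finite, then $\sigma$ has order $\ord_I\varphi+c_I$ along $D_I$.
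\end{lemma}
\begin{proof}
Put $x_i=y+ty_i$ for $i\in I$, with $y$, the $y_i$ and the other points general. At $t=0$ this family has a stable limit, a general point of $D_I$, and $t$ is a local equation of $D_I$. On the new component $(x-y)/t$ is a coordinate. So $t^{-1}dx$ generates $\LL_i$ at $t=0$ for $i\in I$, while the other generators are unchanged.
\end{proof}

\begin{defi}
Let $m\geq1$ and $c_i\geq m$ for $i\in S$. We denote by $F_S$ the space of regular functions $\varphi$ on $\A^S\setminus\bigcup_{i\neq j}\{x_i=x_j\}$ such that
\begin{equation}\label{eq:poles}
\ord_I\varphi\geq m-c_I\qquad\text{for all $I\subseteq S$ with $|I|\geq2$.}
\end{equation}
A homogeneous function $\varphi$ is placed in degree $\deg\varphi+c_S$. For a permutation $g$ of $S$ that preserves $c$ we put $z_S(g;q)=\tr_q(g|F_S)$.
\end{defi}

The conditions with $|I|=2$ show that $F_S$ is a finitely generated graded module over $\CC[x_i:i\in S]$. Let $F_S^0\subset F_S$ be the subspace of functions invariant under simultaneous translation of the $x_i$, and let $s=\sum_ix_i$. Since all diagonals are invariant under translation,
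\begin{equation}\label{eq:translation}
F_S=F_S^0\otimes\CC[s].
\end{equation}
For $S=\{i\}$ we have $z_S=q^{c_i}/(1-q)$.

\begin{prop}\label{prop:series}
Let $|S|\geq2$. For $e\in\Z$ let $\chi_e(g)$ be the alternating sum of the traces of $g$ on the cohomology of $\cL(m,(c,e))$ on $\M_{0,S\sqcup\{\infty\}}$.\\
{\rm(a)} The part of degree $e$ of $F_S^0$ is zero for $e<m$, and is equivariantly isomorphic to $H^0(\cL(m,(c,e)))$ for $e\geq m$.\\
{\rm(b)} The series $(1-q)z_S(g;q)$ is a rational function. Its expansions at $q=0$ and at $q=\infty$ are, respectively,
\[
\sum_{e\geq m}\chi_e(g)q^e\qquad\text{and}\qquad-\sum_{e<m}\chi_e(g)q^e.
\]
In particular $z_S=O(q^m)$ at $0$ and $z_S=O(q^{m-2})$ at $\infty$.
\end{prop}
\begin{proof}
(a) The space $M_{0,S\sqcup\{\infty\}}$ is the quotient of the complement of the diagonals by the group of affine transformations of $\A^1$. So the sections of $\cL(m,(c,e))$ over it are the regular functions $\varphi$ that are translation invariant and homogeneous with $\deg\varphi=e-c_S$. By lemma \ref{le:order} such a section extends over the boundary if and only if (\ref{eq:poles}) holds for all $I\neq S$. For $\varphi\neq0$ we have $\ord_S\varphi=\deg\varphi$, so the condition for $I=S$ says $e\geq m$.\\
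(b) The expansion at $0$ follows from (a), (\ref{eq:translation}) and lemma \ref{le:vanishing}. Let $V=H^0(\LL_\infty)$. As $V$ generates $\LL_\infty$, the Koszul complex with terms $\bigwedge^kV\otimes\LL_\infty^{-k}$ is exact. This gives $\det(1-qg|V)\sum_{e\in\Z}\chi_e(g)q^e=0$. After multiplication by $\det(1-qg|V)$ the two series in the statement therefore become equal, and so they become the same Laurent polynomial.
\end{proof}

\section{Factorisation over the lattice of partitions}
\label{sec:factor}

\subsection{A complex supported on the small diagonal}

We keep the assumptions $m\geq1$ and $c_i\geq m$. Let $\Pi$ be the lattice of partitions of $S$, where $\rho\leq\rho'$ means that $\rho$ refines $\rho'$, and let $\hat1=\{S\}$. For $\rho\in\Pi$ we regard
\[
F_\rho=\bigotimes_{C\in\rho}F_C
\]
as a graded module of rational functions on $\A^S$. It consists of the functions that have poles only along $x_i=x_j$ for $i,j$ in a common block, and that satisfy (\ref{eq:poles}) for all $I$ contained in a block. To see this, fix a block $C$ and write $\varphi=\sum_k\varphi_k\varphi'_k$, where the $\varphi_k$ depend on the variables in $C$ and the $\varphi'_k$ are linearly independent functions of the other variables. Then $\ord_I\varphi=\min_k\ord_I\varphi_k$ for $I\subseteq C$.

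\begin{lemma}\label{le:local}
{\rm(a)} If $\rho\leq\rho'$, then $F_\rho\subseteq F_{\rho'}$.\\
{\rm(b)} Let $x\in\A^S$, and let $\sigma$ be the partition of $S$ according to the values of the coordinates of $x$. Then the inclusion $F_{\rho\wedge\sigma}\subseteq F_\rho$ becomes an equality after localising at $x$.
\end{lemma}
\begin{proof}
(a) Let $\varphi=\prod_{C\in\rho}\varphi_C$ with $0\neq\varphi_C\in F_C$, and let $|I|\geq2$. If $|I\cap C|\geq2$, then $\ord_I\varphi_C=\ord_{I\cap C}\varphi_C$. Otherwise $\ord_I\varphi_C=0$. Since $c_i\geq m$, we get $\ord_I\varphi_C\geq m-c_{I\cap C}$ for every block that meets $I$. Summing over the blocks gives $\ord_I\varphi\geq m-c_I$.\\
(b) Let $h$ be the product of the $x_i-x_j$ with $i,j$ in different blocks of $\sigma$. Then $h(x)\neq0$, and by the description above $h^kF_\rho\subseteq F_{\rho\wedge\sigma}$ for large $k$.
\end{proof}

For a permutation $g$ preserving $c$, let $\Pi^g$ be the lattice of $g$-invariant partitions and $\mu_g$ its M\"obius function.

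\begin{prop}\label{prop:factor}
The series
\[
(1-q)\sum_{\rho\in\Pi^g}\mu_g(\rho,\hat1)\,\tr_q(g|F_\rho)
\]
is a polynomial in $q$.
\end{prop}
\begin{proof}
For a functor $G$ from $\Pi$ to vector spaces consider the complex
\[
C_k(G)=\bigoplus_{\rho_0<\cdots<\rho_k=\hat1}G(\rho_0),\qquad
d=\sum_{i=0}^{k-1}(-1)^id_i,
\]
where $d_i$ omits $\rho_i$, and $d_0$ also applies the map $G(\rho_0)\to G(\rho_1)$. By lemma \ref{le:local}.(a) we can take $G=F$.

We claim that $C_\bullet(F)$ is exact at every point $x$ outside the small diagonal. For such a point the partition $\sigma$ of lemma \ref{le:local}.(b) differs from $\hat1$, and the localised functor has the form $\rho\mapsto G(\rho\wedge\sigma)$ for a functor $G$ on $\{\tau\in\Pi:\tau\leq\sigma\}$. Let $P_\tau$ be the functor with value $\CC$ on the elements $\geq\tau$, with identity maps between these, and with value $0$ elsewhere. A functor on a finite poset has a finite resolution by direct sums of the $P_\tau$, and $C_\bullet$ is exact in its argument. So we may assume $G=P_\tau$ with $\tau\leq\sigma$. Now $\rho\wedge\sigma\geq\tau$ if and only if $\rho\geq\tau$. Hence the complex is the augmented chain complex of the poset $\{\rho:\tau\leq\rho<\hat1\}$. This poset has a least element, so the complex is exact.

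By (\ref{eq:translation}) we have $C_\bullet(F)=C^0_\bullet\otimes\CC[s]$, where $C^0_\bullet$ is a complex of finitely generated graded modules over the ring of translation invariant polynomials. By the claim its homology is supported at the origin, and so is finite-dimensional. Thus $(1-q)\sum_k(-1)^k\tr_q(g|C_k(F))$ is a polynomial. Only chains in $\Pi^g$ contribute to the traces. By Hall's formula the alternating number of these chains from $\rho$ to $\hat1$ is $\mu_g(\rho,\hat1)$.
\end{proof}

\subsection{Exponential form of the generating series}

We record two consequences, one for dimensions with arbitrary $c$ and one for characters with $c_i=m$.

\begin{cor}\label{cor:exp}
Let $R=\Q[y_1,\ldots,y_N]/(y_1^2,\ldots,y_N^2)$ and
\[
Z=1+\sum_{\emptyset\neq S\subseteq[N]}z_S(1;q)\prod_{i\in S}y_i.
\]
There is a nilpotent $u\in R$ such that $e^{-u/(1-q)}Z\in R[q]$.
\end{cor}
\begin{proof}
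The coefficient of $\prod_{i\in S}y_i$ in $\log Z$ is $\sum_{\rho\in\Pi}\mu_1(\rho,\hat1)\tr_q(1|F_\rho)$. So $(1-q)\log Z\in R[q]$ by proposition \ref{prop:factor}. If $u$ is the value of this polynomial at $q=1$, then $\log Z-u/(1-q)$ is a nilpotent element of $R[q]$.
\end{proof}

Let $\Lambda=\Q[[p_1,p_2,\ldots]]$ be the completed ring of symmetric functions, with $\deg p_k=k$. A class function $f$ on $S_N$ has the characteristic $\ch f=\frac1{N!}\sum_gf(g)p_g$, where $p_g$ is the product of the $p_k$ over the cycle lengths of $g$. We also allow coefficients in $\Q(q)$. For a series $X$ without term of degree zero put
\[
\Exp(X)=\exp\sum_{k\geq1}\frac{\Psi^k(X)}{k},\qquad\Psi^k(p_i)=p_{ik},\quad\Psi^k(q)=q^k.
\]
Let $X=\sum_{N\geq1}\ch w_N$. By the formula for the character of a plethysm \cite[Sections 1.4, 2.3]{BLL98}, the part of degree $N$ of $\Exp(X)$ is the characteristic of
\begin{equation}\label{eq:plethysm}
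g\mapsto\sum_{\rho\in\Pi^g}w(g,\rho),\qquad
w(g,\rho)=\prod_Ow_{|C|}\big(g^{|O|}|_C;q^{|O|}\big).
\end{equation}
Here $O$ runs through the orbits of $g$ on the blocks of $\rho$, and $C$ is any block in $O$.

\begin{cor}\label{cor:Exp}
Let all $c_i=m$ and $\mathcal Z=1+\sum_{N\geq1}\ch z_{[N]}$. There is a $u\in\Lambda$ without constant term such that all coefficients of $\Exp(-u/(1-q))\,\mathcal Z$ are polynomials in $q$.
\end{cor}
\begin{proof}
Write $\mathcal Z=\Exp(X)$ with $X=\sum_N\ch w_N$; this determines the $w_N$ recursively. For $\rho\in\Pi^g$ we have
\[
\tr_q(g|F_\rho)=\prod_Oz_C\big(g^{|O|}|_C;q^{|O|}\big)
=\sum_{\tau\in\Pi^g,\;\tau\leq\rho}w(g,\tau).
\]
The second equality follows from (\ref{eq:plethysm}), because a $g$-invariant refinement of $\rho$ amounts to a $g^{|O|}$-invariant partition of one block in each orbit $O$. By M\"obius inversion on $\Pi^g$, the sum in proposition \ref{prop:factor} equals $w(g,\hat1)=w_N(g;q)$. So $(1-q)X$ has polynomial coefficients. Let $u$ be its value at $q=1$. Then $X-u/(1-q)$ has polynomial coefficients, and so does its image under $\Exp$.
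\end{proof}

\section{The log canonical ring of $\M_{0,n}$}
\label{sec:ring}

\subsection{The Hilbert function}

Put $\epsilon_1=1$ and $\epsilon_m=0$ for $m\geq2$. Expanding the exponentials in powers of $u$ gives the following identities for the series (\ref{eq:AB}):
\begin{equation}\label{eq:generating}
[q^{m-1}]\,e^{-u/(1-q)}=\epsilon_m-uA_m(u),\qquad
\frac{e^{ut/(1-t)}}{1-t}=\sum_{b\geq0}B_b(u)t^b.
\end{equation}
In particular $B_b(u)$, for $b\geq0$, is the $b$-th Laguerre polynomial evaluated at $-u$. For $r\geq3$ and power series $f_1,\ldots,f_r$ we abbreviate
\[
\langle f_1,\ldots,f_r\rangle_m=(r-3)!\;[u^{r-3}]\;\frac{e^uf_1(u)\cdots f_r(u)}{A_m(u)^{r-2}}.
\]

\begin{thm}\label{thm:hilbert}
For $n\geq3$ and all integers $m,b_1,\ldots,b_n$
\[
\chi\Big(\M_{0,n},\,m\kappa+\sum_ib_i\psi_i\Big)=\langle B_{b_1},\ldots,B_{b_n}\rangle_m.
\]
If $m\geq1$ and all $b_i\geq0$, this is the dimension of the space of sections.
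\end{thm}
\begin{proof}
The last statement is lemma \ref{le:vanishing}. Both sides of the formula are polynomials in $m,b_1,\ldots,b_n$, so we may assume $m\geq1$ and $b_i\geq0$. Let $N=n-1$ and $c_i=m+b_i$. Take $Z$ and $u$ as in corollary \ref{cor:exp}, and put $P=e^{-u/(1-q)}Z\in R[q]$ and $t=1/q$.

We first determine $u$, by computing $[q^{m-1}]P$ in two ways. At $q=0$ we have $Z=1+O(q^m)$, so this coefficient is $\epsilon_m-uA_m(u)$. At $q=\infty$ we have $e^{-u/(1-q)}=e^{ut/(1-t)}$, and by proposition \ref{prop:series}
\[
Z=1-\sum_{i=1}^Ny_i\,\frac{q^{m-1+b_i}}{1-t}+O(q^{m-2}).
\]
So the same coefficient is $\epsilon_m-\sum_iy_iB_{b_i}(u)$. It follows that
\begin{equation}\label{eq:string}
uA_m(u)=\sum_{i=1}^Ny_iB_{b_i}(u).
\end{equation}

Next we separate the last variable. Write $Z=Z_0+y_NZ_1$, $P=P_0+y_NP_1$ and $u=u_0+y_Nu_1$, where the six new elements do not involve $y_N$. Then
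\[
Z_1=e^{u_0/(1-q)}\Big(P_1+\frac{u_1P_0}{1-q}\Big).
\]
Hence $Q=q^{-m}(1-q)e^{-u_0/(1-q)}Z_1$ is a Laurent polynomial. It is a polynomial because $Z_1=O(q^m)$ at $0$. At $\infty$ we have $q^{-m}(1-q)Z_1=q^{b_N}+O(t)$ by proposition \ref{prop:series}. So $Q$ is the polynomial part of $q^{b_N}e^{u_0t/(1-t)}$, that is
\[
Q=[v^{b_N}]\,\frac{e^{u_0v/(1-v)}}{1-vq}.
\]
The coefficient of $q^{m+b_n}$ in the expansion of $(1-q)Z_1$ at $0$ is therefore $\Phi(u_0)$, where
\[
\Phi(u)=[v^{b_N}q^{b_n}]\;\frac1{1-vq}\,\exp\Big(\frac{u}{1-q}+\frac{uv}{1-v}\Big).
\]
We have $\frac1{1-q}+\frac v{1-v}=\frac{1-vq}{(1-q)(1-v)}$. Differentiating and using (\ref{eq:generating}) we obtain
\[
\Phi'(u)=e^uB_{b_N}(u)B_{b_n}(u).
\]

By proposition \ref{prop:series} the required number is the coefficient of $y_1\cdots y_{n-2}$ in $\Phi(u_0)$. Setting $y_N=0$ in (\ref{eq:string}) gives $u_0=f(u_0)$, where $f=A_m^{-1}\sum_{i\leq n-2}y_iB_{b_i}$. By Lagrange inversion, the part of $\Phi(u_0)$ of degree $n-2$ in the $y_i$ is
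\[
\frac1{n-2}\,[u^{n-3}]\,\Phi'(u)f(u)^{n-2}.
\]
Since $f^{n-2}=(n-2)!\,A_m^{2-n}\prod_{i\leq n-2}y_iB_{b_i}$, the formula follows.
\end{proof}

\begin{exa}\label{ex:small}
We have $A_2=e^{-u}$ and $A_3=e^{-u}(1-u/2)$. Hence
\[
h^0(2\kappa)=(n-1)^{n-3},\qquad
h^0(3\kappa)=\sum_{k=0}^{n-3}\frac{(n-3+k)!}{2^k\,k!\,(n-3-k)!}\,(n-1)^{n-3-k}.
\]
For $n=4,5,6$ the Hilbert polynomials are
\[
m+1,\qquad\tfrac12(5m^2+5m+2),\qquad\tfrac16(61m^3+51m^2+26m+6).
\]
\end{exa}

\begin{rem}
For $m=0$ we have $A_0=1$, and the theorem reduces to the formula of \cite{Pa97}, \cite{Le97}. For $m\to\infty$ the series $A_m(u/m)$ tends to the Bessel series $\sum_i(-u)^i/(i!\,(i+1)!)$, and we recover the formula for $\kappa^{n-3}$ of \cite{KMZ96}.
\end{rem}

\subsection{The action of the symmetric group}

For $u\in\Lambda$ without constant term we define $E_j=E_j(u)\in\Lambda$ by the expansion
\[
\Exp\Big(\frac{-u}{1-q}\Big)=\sum_{j\geq0}E_jq^j
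\]
at $q=0$. In particular $E_0=\Exp(-u)$. For $N\geq1$, the part of degree $N$ of $E_j+u$ depends only on the parts of $u$ of degree $<N$. So for $m\geq1$ the equation
\begin{equation}\label{eq:u}
E_{m-1}(u)=\epsilon_m-p_1
\end{equation}
has a unique solution $u$. We write $h_2=(p_1^2+p_2)/2$.

\begin{thm}\label{thm:equivariant}
Let $m\geq1$ and let $u$ be the solution of {\rm(\ref{eq:u})}. Then
\[
h_2+\sum_{n\geq3}\ch W_n^m\;=\;1-\Exp(u)\sum_{j=0}^{m-1}E_j\,(E_j-E_{j+1}).
\]
\end{thm}
\begin{proof}
We start from the element $u$ of corollary \ref{cor:Exp}. Put $E(q)=\Exp(-u/(1-q))$ and $P=E\mathcal Z$. With $t=1/q$ we have $\frac1{1-q}+\frac1{1-t}=1$, hence
\begin{equation}\label{eq:reflection}
E(q)E(t)=E_0.
\end{equation}
In particular $E(q)=1+O(t)$ at $\infty$. By proposition \ref{prop:series},
\[
\mathcal Z=(\epsilon_m-p_1)q^{m-1}+O(q^{m-2})
\]
at $\infty$. So $P$ is a polynomial in $q$ of degree $m-1$ with leading coefficient $\epsilon_m-p_1$. At $0$ we have $\mathcal Z=1+O(q^m)$, so $P=\sum_{j<m}E_jq^j$. This shows that $u$ satisfies (\ref{eq:u}).

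We now compare constant terms in the expansion of $(1-q)\mathcal Z$ at $\infty$. The terms of degree $0$ and $1$ in $\Lambda$ are $1-q$ and $p_1q^m$; together they contribute $1$. By proposition \ref{prop:series}.(b), the term of degree $N\geq2$ contributes minus the characteristic of the equivariant Euler characteristic of $\cL(m,(m,\ldots,m,0))$ on $\M_{0,N+1}$. For $N=2$ this Euler characteristic is the trivial representation. For $N\geq3$ it is $W_N^m$, by remark \ref{rem:K}.(2) and lemma \ref{le:vanishing}. So the constant term is $1-h_2-\sum_{n\geq3}\ch W^m_n$.

On the other hand, (\ref{eq:reflection}) gives
\[
(1-q)\mathcal Z=\Exp(u)\,\Big(\sum_{j<m}E_jq^j\Big)\Big(-E_0q+\sum_{j\geq0}(E_j-E_{j+1})t^j\Big).
\]
Its constant term is $\Exp(u)\sum_{j<m}E_j(E_j-E_{j+1})$.
\end{proof}

\begin{exa}\label{ex:characters}
Let $\lambda^2u=(u^2-\Psi^2u)/2$. Then $E_1=-uE_0$ and $E_2=(\lambda^2u-u)E_0$.\\
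(1) For $m=1$ equation (\ref{eq:u}) reads $\Exp(u)=1/(1-p_1)$. So $u=\sum_nu_n$ is the characteristic of the free Lie algebra, and $\ch W_n^1=p_1u_{n-1}-u_n$, in agreement with \cite{GK95}, \cite{RW96}.\\
(2) For $m=2$ it reads $u=p_1\Exp(u)$. So $u$ is the cycle index series of rooted trees, and
\[
h_2+\sum_{n\geq3}\ch W_n^2=1-\Exp(-u)-p_1(1+\lambda^2u).
\]
\end{exa}

\subsection{Bicanonical forms and labelled trees}

Let $N=n-1$. For a tree $T$ with vertex set $[N]$ we take $N$ as the root, denote the parent of a vertex $v\neq N$ by $v'$, and put
\[
\eta_T=\prod_{v\neq N}(x_v-x_{v'})^{-1}.
\]
A subset $I\subseteq[N]$ contains at most $|I|-1$ edges of $T$. So by proposition \ref{prop:series}.(a) the function $\eta_T^m$ is an element of $W^m_n$.

\begin{thm}\label{thm:trees}
The functions $\eta_T^2$, for $T$ a tree with vertex set $[n-1]$, form a basis of $W^2_n=H^0(\M_{0,n},2\kappa)$.
\end{thm}
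\begin{proof}
By Cayley's formula and example \ref{ex:small} it suffices to prove linear independence.

For $v\neq N$ let $d(v)$ be the set of descendants of $v$, including $v$. A leaf is a vertex $v\neq N$ with $d(v)=\{v\}$. Given an ordering $l_1,\ldots,l_k$ of the leaves, let $e_i$ be the number of $v\neq N$ such that $l_i$ is the first leaf contained in $d(v)$. We say that $T$ has type $(l_1,e_1;\ldots;l_k,e_k)$.

We first show, by induction on the number of vertices, that the $\eta_T$ for the trees of a fixed type are linearly independent. The variable $x_{l_k}$ occurs in $\eta_T$ only in the factor $(x_{l_k}-x_v)^{-1}$, where $v$ is the parent of $l_k$. For different $v$ these factors are linearly independent over the field of rational functions in the other variables. So it is enough to consider the trees with a fixed $v$. We remove the leaf $l_k$ from each of them. The vertices counted by $e_k$ are those whose only descendant leaf is $l_k$, and they form a path ending in $l_k$. Hence all the resulting trees have the same type, namely $(l_1,e_1;\ldots;l_{k-1},e_{k-1})$ if $e_k=1$, and $(l_1,e_1;\ldots;l_{k-1},e_{k-1};v,e_k-1)$ if $e_k>1$. The induction hypothesis applies.

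Suppose now that $\sum_T\lambda_T\eta_T^2=0$ is a nontrivial relation. Set $x_N=0$ and $dx=dx_1\wedge\cdots\wedge dx_{N-1}$. For $\xi\in\CC^{N-1}$ let $\ell=\sum_{v\neq N}\xi_vx_v$. In the coordinates $w_v=x_v-x_{v'}$ attached to a tree $T$ we have $dx=dw_1\wedge\cdots\wedge dw_{N-1}$ and $\ell=\sum_v\xi_{d(v)}w_v$, where $\xi_{d(v)}=\sum_{i\in d(v)}\xi_i$. A Laurent monomial in the $w_v$ times $dx$ is exact unless the monomial is $\eta_T$. So in the de Rham cohomology of the complement of the diagonals
\[
\Big[\frac{\ell^{N-1}}{(N-1)!}\,\eta_T^2\,dx\Big]=P_T(\xi)\,[\eta_T\,dx],\qquad
P_T(\xi)=\prod_{v\neq N}\xi_{d(v)}.
\]
The algebra generated by the forms $d\log(x_i-x_j)$ maps isomorphically to this cohomology \cite{Ar69}. As it contains the forms $\eta_T\,dx$, we obtain, identically in $\xi$,
\begin{equation}\label{eq:relation}
\sum_T\lambda_TP_T(\xi)\,\eta_T=0.
\end{equation}
Among the sets of leaves of the trees with $\lambda_T\neq0$ choose one, $L=\{l_1,\ldots,l_k\}$, that is minimal under inclusion. Set $\xi_v=0$ for $v\notin L$. Then $P_T$ vanishes whenever $T$ has a leaf outside $L$, so only trees with set of leaves $L$ remain in (\ref{eq:relation}). For such a tree of type $(l_1,e_1;\ldots;l_k,e_k)$, the lexicographically leading term of $P_T$ is $\xi_{l_1}^{e_1}\cdots\xi_{l_k}^{e_k}$. Take the largest of these monomials that occurs with $\lambda_T\neq0$. Its coefficient in (\ref{eq:relation}) is a nontrivial relation between the $\eta_T$ for trees of a single type, a contradiction.
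\end{proof}

\begin{cor}
{\rm(a)} The permutation representation of $S_{n-1}$ on the trees with vertex set $[n-1]$ is the restriction of the $S_n$-module $W^2_n$, whose character is given in example \ref{ex:characters}.\\
{\rm(b)} The ideal of $\M_{0,n}$ in its log canonical embedding is minimally generated by $\binom{(n-2)!+1}{2}-(n-1)^{n-3}$ quadrics.
\end{cor}
\begin{proof}
The group $S_{n-1}$ permutes the functions $\eta_T^2$ as it permutes the trees, which gives (a). By the theorem the map $\Sym^2W^1_n\to W^2_n$ is surjective. By \cite{KT09} we have $\dim W^1_n=(n-2)!$ and the ideal is generated by quadrics, which gives (b).
\end{proof}

\section{Hassett spaces and log canonical models}
\label{sec:hassett}

\subsection{Euler characteristics on $\M_{0,a}$}

A weight datum is a tuple $a\in\Q^n$ with $0<a_i\leq1$ and $\sum_ia_i>2$. We call a nonempty set $J\subset[n]$ {\it light} if $a_J\leq1$. We use the following results of Hassett \cite{Ha03}. The moduli space $\M_{0,a}$ of $a$-stable curves of genus zero is smooth and projective, and it depends only on the family of light sets. Lowering the weights gives birational reduction morphisms, compatible with composition; in particular we have $\rho_a\colon\M_{0,n}\to\M_{0,a}$.

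For $m\in\Z$ and $c\in\Z^n$ let $\cL_a(m,c)$ be the line bundle on $\M_{0,a}$ whose class is the push-forward of the class of $\cL(m,c)$. Denote by $\psi_i^a$ the cotangent classes of the universal curve over $\M_{0,a}$, by $\delta_{\rm nod}$ the divisor of singular curves, and by $\Delta_{ij}$ the divisor where the points of a light pair $\{i,j\}$ coincide. We have $\rho_{a*}\psi_i=\psi_i^a+\sum_j\Delta_{ij}$ and $\rho_{a*}\delta=\delta_{\rm nod}+\sum\Delta_{ij}$, see \cite{Mo13}. So the class of $\cL_a(m,c)$ is
\begin{equation}\label{eq:La}
\sum_ic_i\psi_i^a-m\delta_{\rm nod}+\sum_{\{i,j\}\text{ light}}(c_i+c_j-m)\Delta_{ij}.
\end{equation}

\begin{defi}
For $\emptyset\neq J\subseteq[n]$ with $|J|=k$ we put
\[
b_J=m\binom k2-m-(k-2)c_J,\qquad
B_J(u)=(-1)^{k-1}\sum_{i\geq0}\binom{b_J}{i+k-1}\frac{u^i}{i!}.
\]
\end{defi}

Note that $B_{\{i\}}=B_{c_i-m}$, and that $B_J=0$ if $|J|=2$. A partition of $[n]$ into light sets has at least three blocks.

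\begin{prop}\label{prop:walls}
{\rm(a)} For every weight datum $a$ and all $m\in\Z$, $c\in\Z^n$
\[
\chi\big(\M_{0,a},\cL_a(m,c)\big)=\sum_{\{J_1,\ldots,J_r\}}\langle B_{J_1},\ldots,B_{J_r}\rangle_m,
\]
where the sum is over the partitions of $[n]$ into light sets.\\
{\rm(b)} If $b_J\geq0$ for all light $J$ with $|J|\geq3$, then $\cL(m,c)\cong\rho_a^*\cL_a(m,c)\otimes\cO(G)$ for an effective $\rho_a$-exceptional divisor $G$.
\end{prop}
\begin{proof}
Lowering $a$ slightly does not change the light sets, so we may assume that $a$ is general. Along the segment from $(1,\ldots,1)$ to $a$ the sets then become light one at a time. We argue by induction on $n$, and for fixed $n$ by induction along this segment. At $(1,\ldots,1)$ statement (a) is theorem \ref{thm:hilbert}.

Let $\rho\colon H'\to H$ be the reduction morphism at the step where $J$ becomes light. Let $k=|J|$, and let $\cL'$ and $\cL$ be our line bundles on $H'$ and $H$. If $k=2$, then $\rho$ is an isomorphism and $B_J=0$, so neither side of (a) changes.

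Let $k\geq3$. By \cite[Prop.\ 4.5]{Ha03} the only exceptional divisor of $\rho$ is the divisor $E$ of curves with a node that separates $J$ from its complement. It is the product of the Hassett spaces for $((a_i)_{i\in J},1)$ and $((a_i)_{i\notin J},1)$, where the $a_i$ now denote the weights of $H'$. All proper subsets of $J$ are light. So the first factor parametrises $k$ points of $\A^1$, not all equal, up to affine transformations, and it is $\PP^{k-2}$. We call the second factor $Y$ and its additional marked point $*$.

On $\PP^{k-2}$ the cotangent class at the node and the $\Delta_{ij}$ are hyperplane classes, the $\psi_i^a$ are their negatives, and there are no singular curves. The conormal bundle of $E$ is the product of the two cotangent lines at the node, $\cO(1)\boxtimes\LL_*$. By (\ref{eq:La}) the degree of $\cL'$ on the first factor is therefore
\[
-c_J+m+(k-1)c_J-m\binom k2=-b_J,
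\]
and for $s\in\Z$
\[
\cL'(-sE)|_E\cong\cO(s-b_J)\boxtimes\cL_Y(s).
\]
Here $\cL_Y(s)$ is the bundle (\ref{eq:La}) on $Y$ for the exponents $(c_i)_{i\notin J}$ and $c_*=m+s$. Now $\rho^*\cL$ differs from $\cL'$ by a multiple of $E$ and is trivial on the first factor. So $\rho^*\cL\cong\cL'(-b_JE)$, which proves (b).

Since $R\rho_*\cO=\cO$, for $b_J\geq0$ we obtain
\begin{align*}
\chi(H,\cL)-\chi(H',\cL')&=-\sum_{s=0}^{b_J-1}\chi\big(E,\cL'(-sE)\big)\\
&=(-1)^{k-1}\sum_{s=0}^{b_J-1}\binom{b_J-1-s}{k-2}\chi\big(Y,\cL_Y(s)\big).
\end{align*}
The only light set for $Y$ that contains $*$ is $\{*\}$. By induction, $\chi(Y,\cL_Y(s))$ is thus the sum of the terms $\langle B_s,B_{J_2},\ldots,B_{J_r}\rangle_m$ over the partitions $\{J_2,\ldots,J_r\}$ of $[n]\setminus J$ into light sets. The identity
\[
\sum_{s=0}^{b-1}\binom{b-1-s}{k-2}\binom si=\binom b{i+k-1}
\]
shows that $\chi(H,\cL)-\chi(H',\cL')$ is the sum of the terms $\langle B_J,B_{J_2},\ldots,B_{J_r}\rangle_m$. These are exactly the terms by which the right side of (a) changes. Both changes are polynomial in $(m,c)$, so the restriction $b_J\geq0$ can be dropped.
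\end{proof}

\subsection{Plurigenera of the divisors $K+\sum_ia_i\psi_i$}

Let $0\leq a_i\leq1$ be rational numbers, and let $m\geq1$ be such that all $c_i=m(1+a_i)/2$ are integers. By (\ref{eq:kappa}) the bundle $\cL(m,c)$ has the class $\frac m2(K+\sum_ia_i\psi_i)$, and
\begin{equation}\label{eq:bJ}
b_J=\tfrac m2\,(|J|-2)(1-a_J).
\end{equation}
We use the theorem of Moon \cite{Mo13} that, for a weight datum $a$, the class $\rho_{a*}(K+\sum_ia_i\psi_i)$ is ample on $\M_{0,a}$.

\begin{thm}\label{thm:hassett}
Let $a$ be a weight datum and let $m,c$ be as above. Then
\[
h^0\big(\M_{0,n},\cL(m,c)\big)=h^0\big(\M_{0,a},\cL_a(m,c)\big)
=\sum_{\{J_1,\ldots,J_r\}}\langle B_{J_1},\ldots,B_{J_r}\rangle_m,
\]
where the sum is over the partitions of $[n]$ into light sets.
\end{thm}
\begin{proof}
By (\ref{eq:bJ}) we can apply proposition \ref{prop:walls}.(b), and this gives the first equality. For the second we have to show that $\cL_a(m,c)$ has no higher cohomology. If $m\leq2$, then $m/2<c_i\leq m$ forces all $a_i=1$, and lemma \ref{le:vanishing} applies.

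Let $m\geq3$. As the $\LL_i$ are globally generated, $\sum_ia_i\psi_i$ is represented by a $\Q$-divisor $\Delta$ with smooth support and coefficients less than $1$. Let $K_a$ be the canonical class of $\M_{0,a}$ and $\Delta_a=\rho_{a*}\Delta$. By proposition \ref{prop:walls}.(b)
\[
K+\Delta=\rho_a^*(K_a+\Delta_a)+\tfrac2mG
\]
with $G$ effective and exceptional. So the pair $(\M_{0,a},\Delta_a)$ is Kawamata log terminal. The class of $\cL_a(m,c)$ minus $K_a+\Delta_a$ is $(\frac m2-1)(K_a+\Delta_a)$, which is ample by Moon's theorem. The Kawamata-Viehweg vanishing theorem applies.
\end{proof}

When the total weight is at most $2$, the sections are classical invariants.

\begin{prop}\label{prop:git}
Let $n\geq4$, $0\leq a_i\leq1$ and $\sum_ia_i\leq2$, and let $m,c$ be as above. Put $d_i=\sum_{j\neq i}(c_i+c_j-m)-2c_i$. Then
\[
H^0\big(\M_{0,n},\cL(m,c)\big)\cong H^0\big((\PP^1)^n,\cO(d_1,\ldots,d_n)\big)^{\SL(2)}.
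\]
\end{prop}
\begin{proof}
The sections over $M_{0,n}$ are the $\SL(2)$-invariant sections $\varphi$ of $\cO(-2c_1,\ldots,-2c_n)$ over the complement of the diagonals in $(\PP^1)^n$. By lemma \ref{le:order}, $\varphi$ extends across the divisors $D_{\{i,j\}}$ if and only if $\varphi\prod_{i<j}(x_i-x_j)^{c_i+c_j-m}$ is a regular section of $\cO(d_1,\ldots,d_n)$. In that case
\[
\ord_I\varphi\geq m\binom{|I|}2-(|I|-1)c_I=m-c_I+b_I
\]
for all $I$. Every boundary divisor is of the form $D_I$ with $a_I\leq1$, and then $b_I\geq0$ by (\ref{eq:bJ}). So $\varphi$ extends across the whole boundary.
\end{proof}

\begin{rem}
For $c\geq1$ and $0\leq l\leq c$ the divisor $cK+l\delta$ has the class of $\cL(m,(c,\ldots,c))$ with $m=2c-l$. It corresponds to the weights $a_i=l/m$. Thus theorem \ref{thm:hassett} and proposition \ref{prop:git} give the third theorem of the introduction.
\end{rem}

\begin{exa}
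For $2K+\delta$ we have $m=3$ and $a_i=1/3$. Then $B_{\{i\}}=e^{-u}$, and $B_J=0$ for all other light sets $J$. So for $n\geq7$
\[
h^0(\M_{0,n},2K+\delta)=(n-3)!\;[u^{n-3}]\;e^{-u}(1-u/2)^{2-n},
\]
which equals $36$ for $n=7$. For $n=5$ and $n=6$ proposition \ref{prop:git} gives $1$ and $5$.
\end{exa}

\begin{thebibliography}{LLPP24}
\addcontentsline{toc}{section}{References}
\small

\bibitem[AG08]{AG08} {\sc V.\ Alexeev, G.\ M.\ Guy}, {\it Moduli of weighted stable maps and their gravitational descendants}, J.\ Inst.\ Math.\ Jussieu 7 (2008), 425--456.

\bibitem[AS12]{AS12} {\sc V.\ Alexeev, D.\ Swinarski}, {\it Nef divisors on $\M_{0,n}$ from GIT}, in: Geometry and Arithmetic, Eur.\ Math.\ Soc., 2012, 1--21.

\bibitem[Ar69]{Ar69} {\sc V.\ I.\ Arnold}, {\it The cohomology ring of the colored braid group}, Math.\ Notes 5 (1969), 138--140.

\bibitem[BM09]{BM09} {\sc A.\ Bayer, Yu.\ Manin}, {\it Stability conditions, wall-crossing and weighted Gromov-Witten invariants}, Mosc.\ Math.\ J.\ 9 (2009), 3--32.

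\bibitem[BLL98]{BLL98} {\sc F.\ Bergeron, G.\ Labelle, P.\ Leroux}, {\it Combinatorial Species and Tree-like Structures}, Cambridge Univ.\ Press, 1998.

\bibitem[Eb24]{Eb24} {\sc L.\ Eberhardt}, {\it Off-shell partition functions in 3d gravity}, Comm.\ Math.\ Phys.\ 405 (2024), arXiv:2204.09789.

\bibitem[FS11]{FS11} {\sc M.\ Fedorchuk, D.\ Smyth}, {\it Ample divisors on moduli spaces of pointed rational curves}, J.\ Algebraic Geom.\ 20 (2011), 599--629.

\bibitem[GK95]{GK95} {\sc E.\ Getzler, M.\ Kapranov}, {\it Cyclic operads and cyclic homology}, in: Geometry, Topology, and Physics for Raoul Bott, Int.\ Press, 1995, 167--201.

\bibitem[Gi17]{Gi17} {\sc A.\ Givental}, {\it Permutation-equivariant quantum K-theory I. Definitions. Elementary K-theory of $\M_{0,n}/S_n$}, Mosc.\ Math.\ J.\ 17 (2017), 691--698; see also part III of the same series.

\bibitem[Ha03]{Ha03} {\sc B.\ Hassett}, {\it Moduli spaces of weighted pointed stable curves}, Adv.\ Math.\ 173 (2003), 316--352.

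\bibitem[Ka93]{Ka93} {\sc M.\ Kapranov}, {\it Veronese curves and Grothendieck-Knudsen moduli space $\M_{0,n}$}, J.\ Algebraic Geom.\ 2 (1993), 239--262.

\bibitem[KMZ96]{KMZ96} {\sc R.\ Kaufmann, Yu.\ Manin, D.\ Zagier}, {\it Higher Weil-Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm.\ Math.\ Phys.\ 181 (1996), 763--787.

\bibitem[KM13]{KM13} {\sc S.\ Keel, J.\ McKernan}, {\it Contractible extremal rays on $\M_{0,n}$}, in: Handbook of Moduli, Vol.\ II, Int.\ Press, 2013, 115--130.

\bibitem[KT09]{KT09} {\sc S.\ Keel, J.\ Tevelev}, {\it Equations for $\M_{0,n}$}, Internat.\ J.\ Math.\ 20 (2009), 1159--1184.

\bibitem[KS11]{KS11} {\sc M.\ Kontsevich, Y.\ Soibelman}, {\it Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants}, Commun.\ Number Theory Phys.\ 5 (2011), 231--352.

\bibitem[LLPP24]{LLPP24} {\sc M.\ Larson, S.\ Li, S.\ Payne, N.\ Proudfoot}, {\it K-rings of wonderful varieties and matroids}, Adv.\ Math.\ 441 (2024), arXiv:2210.03169.

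\bibitem[Le97]{Le97} {\sc Y.-P.\ Lee}, {\it A formula for Euler characteristics of tautological line bundles on the Deligne-Mumford moduli spaces}, Internat.\ Math.\ Res.\ Notices (1997), 393--400.

\bibitem[Ma15]{Ma15} {\sc A.\ Maloney}, {\it Geometric microstates for the three dimensional black hole?}, arXiv:1508.04079.

\bibitem[Mo13]{Mo13} {\sc H.-B.\ Moon}, {\it Log canonical models for the moduli space of stable pointed rational curves}, Proc.\ Amer.\ Math.\ Soc.\ 141 (2013), 3771--3785.

\bibitem[Ok17]{Ok17} {\sc A.\ Okounkov}, {\it Lectures on K-theoretic computations in enumerative geometry}, in: Geometry of Moduli Spaces and Representation Theory, IAS/Park City Math.\ Ser.\ 24, Amer.\ Math.\ Soc., 2017, 251--380.

\bibitem[Pa97]{Pa97} {\sc R.\ Pandharipande}, {\it The symmetric function $h^0(\M_{0,n},L_1^{x_1}\otimes\cdots\otimes L_n^{x_n})$}, J.\ Algebraic Geom.\ 6 (1997), 721--731.

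\bibitem[RW96]{RW96} {\sc A.\ Robinson, S.\ Whitehouse}, {\it The tree representation of $\Sigma_{n+1}$}, J.\ Pure Appl.\ Algebra 111 (1996), 245--253.

\bibitem[Zo93]{Zo93} {\sc P.\ Zograf}, {\it The Weil-Petersson volume of the moduli space of punctured spheres}, Contemp.\ Math.\ 150 (1993), 367--372.

\end{thebibliography}
\end{document}
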